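\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathcal P}
\def\H{\mathbb H}
\def\B{\mathbb B}
\def\X{\mathbb X}
\def\a{\alpha}
\def\b{\beta}
\def\ab{\alpha,\beta}
\def\t{\theta}
\def\vp{\varphi}
\def\lam{\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\support}{supp}

\title[Calder\'on-Zygmund operators in the Jacobi setting]
{A short approach to Calder\'on-Zygmund operators\\ in the Jacobi setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nowak, Sj\"ogren and Szarek proved that the basic operators of harmonic analysis for Jacobi
expansions are Calder\'on-Zygmund operators for all type parameters $\ab>-1$.
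We give a short and complete proof of their theorem, with no division of the parameter range.
The Jacobi-Poisson kernel is expressed by the Laplace transform of a product of two
modified Bessel functions. Since these have nonnegative Taylor coefficients, one elementary
size estimate persists for complex values of the variables, and Cauchy's inequalities then control
all derivatives of the kernel. The same estimate yields the sharp two-sided bounds for the kernel.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This note revisits the work of Nowak, Sj\"ogren and Szarek \cite{NSS}. For $\ab>-1$, the measure
$$
d\mu_{\ab}(\t)=\Big(\sin\frac{\t}2\Big)^{2\a+1}\Big(\cos\frac{\t}2\Big)^{2\b+1}\,d\t
$$
and the usual distance make $[0,\pi]$ a space of homogeneous type. The part of the Laplacian is
played there by the Jacobi operator
$$
\mathcal J^{\ab}=-\frac{d^2}{d\t^2}-\frac{\a-\b+(\a+\b+1)\cos\t}{\sin\t}\,\frac{d}{d\t}
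+\Big(\frac{\a+\b+1}2\Big)^2,
$$
whose eigenfunctions are the Jacobi polynomials in $\cos\t$. Harmonic analysis of the resulting
expansions was begun, for $\a=\b$, by Muckenhoupt and Stein \cite{MuS}; its later history is
surveyed in \cite{NoSj}.

The main theorem of \cite{NSS} concerns the Poisson maximal operator, the Riesz transforms and mixed
square functions of all orders, and the multipliers of Laplace and Laplace-Stieltjes transform type.
It asserts that all of them are scalar-valued or vector-valued Calder\'on-Zygmund operators whenever $\ab>-1$.
The range $\ab\ge-1/2$ had been treated by Nowak and Sj\"ogren \cite{NoSj}, who wrote the
Jacobi-Poisson kernel as a double integral. In \cite{NSS} that integral is continued analytically in
$\a$ and $\b$, which gives four formulas for four ranges of the parameters. The integrands are
differentiated by Fa\`a di Bruno's formula, and further lemmas convert the resulting double integrals into
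measures of balls. For $L^2$ bounds and kernel associations the reader is referred to \cite{NoSj}.
The later papers \cite{CNS,Sza} build on this technique, see also \cite{La}, and we know of no other proof of the
full theorem. The size of the Poisson kernel can also be obtained by subordination from heat
kernel bounds \cite{CKP,NoSj2,NSS2}, but these lie deeper and will not be used.

Our aim is a simpler proof of the same result, stated here as Theorem \ref{thm:main}.
Like \cite{NSS}, we start from the classical formula of Watson and Bailey for the kernel. We rewrite it as
a single integral of a product of two Bessel functions, valid for all $\ab>-1$
(Proposition \ref{prop:JP}). A change of variable gives the exact size of this integral
(Lemma \ref{lem:Phi}). The key observation is that the upper bound survives when $t,\t,\vp$ move
in complex discs of radius a small multiple of $t+|\t-\vp|$ (Lemma \ref{lem:disc}).
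Thus no derivative of the integral has to be computed: Cauchy's inequalities bound them all, and the standard
estimates for all the operators follow from one pointwise inequality, \eqref{major}.
We also prove the $L^2$ bounds and the kernel associations. Here a short induction based on Hardy's
inequality (Lemma \ref{lem:L2}) replaces the decomposition into auxiliary orthogonal systems used in
\cite[Section 3]{NoSj}. As a by-product we recover the other principal result of \cite{NSS}, the
sharp estimates of the Jacobi-Poisson kernel (Theorem \ref{thm:sharp}).

The theorems are those of \cite{NSS}, and the individual tools are classical. Integrals of products of
Bessel functions were expressed through Appell's function $F_4$ by Bailey \cite{Ba}, see also Watson
\cite{Wa}, and we claim no novelty for Proposition \ref{prop:JP}. Cauchy's inequalities are a familiar
way to estimate time derivatives of heat kernels, see e.g.\ \cite{Da}. What appears to be new is their use for the
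Jacobi-Poisson kernel in all three variables at once, together with the Bessel integral.
Apart from the Watson-Bailey formula, we quote only basic properties of Jacobi polynomials, the leading
term in the asymptotics of the Bessel function $I_\nu$, and the Hardy-Littlewood maximal theorem.

Section \ref{sec:JP} contains the representation of the kernel, and Section \ref{sec:prep} the three
lemmas. The standard estimates are proved in Section \ref{sec:kerest} and the main theorem in
Section \ref{sec:CZ}. The sharp bounds, on which the main theorem does not depend, are deduced in
Section \ref{sec:sharp}.

The parameters $\ab>-1$ are arbitrary but fixed, and we usually drop them from the notation.
We denote by $V(\t,r)$ the $\mu$-measure of the ball $(\t-r,\t+r)\cap[0,\pi]$.
The relation $X\lesssim Y$ means that $X\le CY$, where $C$ may depend on $\ab$, on the orders of the
derivatives involved and on the operator considered; $X\simeq Y$ stands for $X\lesssim Y\lesssim X$.
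The letters $L,M,N$ denote nonnegative integers, and $0^0=1$.

\section{Jacobi-Poisson kernel} \label{sec:JP}

Let $\P_n=\P_n^{\ab}$ be the $n$th Jacobi polynomial in $\cos\t$, normalized in $L^2(d\mu)$.
The $\P_n$, $n\ge0$, form an orthonormal basis, and $\P_0$ is a constant with
$\P_0^2=\Gamma(\a+\b+2)/(\Gamma(\a+1)\Gamma(\b+1))$. The norms $\|\P_n\|_\infty$ grow at most
polynomially in $n$, and
\begin{equation}\label{diff}
\partial_\t\P_n^{\ab}(\t)=-\frac12\sqrt{n(n+\a+\b+1)}\,\sin\t\;\P_{n-1}^{\a+1,\b+1}(\t),\qquad n\ge1;
\end{equation}
see \cite[(4.3.3), (7.32.2), (4.21.7)]{Sz}. Hence the derivatives of $\P_n$ of any fixed order also grow at most
polynomially, and the series defining the Jacobi-Poisson kernel,
$$
H_t(\t,\vp)=\sum_{n=0}^\infty e^{-t\lam_n}\P_n(\t)\P_n(\vp),\qquad
\lam_n=\Big|n+\frac{\a+\b+1}2\Big|,
$$
can be differentiated termwise for $t>0$ and $\t,\vp\in[0,\pi]$. Note that $\lam_1>\lam_0\ge0$ and
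$n\le2\lam_n$. Since $\lam_n=\lam_1+n-1$ for $n\ge1$, we get
\begin{equation}\label{long}
\big|\partial_\vp^L\partial_\t^N\partial_t^M\big(H_t(\t,\vp)-\P_0^2e^{-t\lam_0}\big)\big|
\lesssim e^{-t\lam_1},\qquad t\ge1.
\end{equation}

As in \cite{NSS}, let $\H_t(\t,\vp)$ be the same series with the absolute value in $\lam_n$ removed.
This affects at most the term $n=0$, so that
\begin{equation}\label{HH}
H_t(\t,\vp)-\H_t(\t,\vp)=\P_0^2\big(e^{-t\lam_0}-e^{-t(\a+\b+1)/2}\big).
\end{equation}
Put $\gamma=\a+\b+2>0$ and
\begin{equation}\label{wxy}
w=\cosh\frac t2,\qquad x=\sin\frac\t2\sin\frac\vp2,\qquad y=\cos\frac\t2\cos\frac\vp2 .
\end{equation}
The Watson-Bailey formula \cite[pp.\,385--387]{AAR}, with the $F_4$ series written out and
$(a)_j=\Gamma(a+j)/\Gamma(a)$, says that for $t>0$ and $\t,\vp\in[0,\pi]$
\begin{equation}\label{F4}
\H_t(\t,\vp)=2^{1-\gamma}\P_0^2\,\frac{\sinh\frac t2}{w^{\gamma}}\sum_{m,n\ge0}
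\frac{(\frac\gamma2)_{m+n}(\frac{\gamma+1}2)_{m+n}}{(\a+1)_m(\b+1)_n\,m!\,n!}
\Big(\frac xw\Big)^{2m}\Big(\frac yw\Big)^{2n}.
\end{equation}

For $\nu>-1$ consider the entire function
$$
E_\nu(z)=z^{-\nu}I_\nu(z)=2^{-\nu}\sum_{m\ge0}\frac{(z/2)^{2m}}{\Gamma(m+\nu+1)\,m!}.
$$
The coefficients here are positive, and $I_\nu(s)\sim e^s/\sqrt{2\pi s}$ as $s\to+\infty$, see
\cite[Section 7.23]{WaB}. Therefore
\begin{equation}\label{E}
|E_\nu(z)|\le E_\nu(|z|)\simeq e^{|z|}(1+|z|)^{-\nu-1/2},\qquad z\in\mathbb C.
\end{equation}
Regarding $w,x,y$ for a moment as independent complex variables, we define
$$
\Phi(w,x,y)=\int_0^\infty e^{-sw}E_\a(sx)E_\b(sy)\,s^{\a+\b+1}\,ds,\qquad \Re w>|x|+|y|.
$$
By \eqref{E} the integral converges locally uniformly in this region, so $\Phi$ is holomorphic there.

\begin{pro}\label{prop:JP}
For $t>0$ and $\t,\vp\in[0,\pi]$, and with $w,x,y$ given by \eqref{wxy},
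$$
\H_t(\t,\vp)=\frac12\sinh\frac t2\;\Phi(w,x,y).
$$
\end{pro}

\begin{proof}
We have $x,y\ge0$ and $x+y\le1<w$. Expanding $E_\a$ and $E_\b$ and integrating the nonnegative terms one
by one gives
$$
\Phi(w,x,y)=2^{2-\gamma}\sum_{m,n\ge0}
\frac{4^{-m-n}\,\Gamma(\gamma+2m+2n)}{\Gamma(m+\a+1)\Gamma(n+\b+1)\,m!\,n!}\,
\frac{x^{2m}y^{2n}}{w^{\gamma+2m+2n}}.
$$
Since $4^{-j}\Gamma(\gamma+2j)=\Gamma(\gamma)(\frac\gamma2)_j(\frac{\gamma+1}2)_j$, the assertion is
\eqref{F4}.
\end{proof}

\section{Preparatory results} \label{sec:prep}

We begin with the well-known size of balls, cf.\ \cite[Lemma 4.2]{NoSj}:
\begin{equation}\label{ball}
V(\t,r)\simeq r\,(r+\t)^{2\a+1}(r+\pi-\t)^{2\b+1},\qquad 0<r\le2\pi.
\end{equation}
To check this, assume by symmetry that $\t\le\pi/2$, so that the last factor is comparable to $1$.
For $r\ge1$ both sides are comparable to $1$. For $r<1$ the density of $\mu$ at a point $\psi$ of the ball is
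comparable to $\psi^{2\a+1}$, whose integral is comparable to $r\t^{2\a+1}$ if $r<\t/2$ and to
$r^{2\a+2}$ otherwise.

In particular, $\mu$ is doubling. Moreover, with $\eta=\min(1,2\a+2,2\b+2)>0$,
\begin{equation}\label{rev}
V(\t,r)\lesssim(r/R)^\eta\,V(\t,R),\qquad 0<r\le R\le2\pi.
\end{equation}
Indeed, we may again take $\t\le\pi/2$ and use \eqref{ball} together with $r/R\le(r+\t)/(R+\t)\le1$.

The first lemma determines the size of $\Phi$.

\begin{lem}\label{lem:Phi}
Uniformly in $w,x,y\in\mathbb C$ such that $\delta:=\Re w-|x|-|y|>0$,
$$
|\Phi(w,x,y)|\le\Phi(\Re w,|x|,|y|)\simeq\frac1{\delta\,(\delta+|x|)^{\a+1/2}(\delta+|y|)^{\b+1/2}}.
$$
\end{lem}

\begin{proof}
The inequality is clear from \eqref{E}, so let $w$ be real and $x,y\ge0$. Write $a=\a+1/2$ and
$b=\b+1/2$. By \eqref{E} and the substitution $s\mapsto s/\delta$,
\begin{align*}
\Phi(w,x,y)&\simeq\int_0^\infty\frac{e^{-s\delta}\,ds}{(1/s+x)^a(1/s+y)^b}\\
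&=\frac1{\delta(\delta+x)^a(\delta+y)^b}\int_0^\infty
\Big(\frac{\delta+x}{\delta/s+x}\Big)^a\Big(\frac{\delta+y}{\delta/s+y}\Big)^be^{-s}\,ds.
\end{align*}
Both quotients in the last integral lie between $1$ and $s$. Hence the integrand is comparable to $1$ for
$1\le s\le2$, and it never exceeds $(1+s^a)(1+s^b)e^{-s}$. This function is integrable, because
$a,b>-1/2$.
\end{proof}

The next lemma shows that the three factors in Lemma \ref{lem:Phi} are stable under
complex perturbations of $t,\t,\vp$. From now on,
$$
\rho=t+|\t-\vp|.
$$

\begin{lem}\label{lem:disc}
There is an absolute constant $\eps\in(0,1)$ with the following property. Let $0<t\le1$ and
$\t,\vp\in[0,\pi]$, and let $t',\t',\vp'\in\mathbb C$ lie within distance $\eps\rho$ of $t,\t,\vp$,
respectively. Define $w',x',y'$ from $t',\t',\vp'$ by \eqref{wxy} and put
$\delta'=\Re w'-|x'|-|y'|$. Then
$$
\delta'\simeq\rho^2,\qquad \delta'+|x'|\simeq(\rho+\t)^2,\qquad \delta'+|y'|\simeq(\rho+\pi-\t)^2.
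$$
\end{lem}

\begin{proof}
The map $v(z)=(|\sin\frac z2|,|\cos\frac z2|)$ from $\mathbb C$ to the Euclidean plane is Lipschitz on
bounded sets, and $|v(z)|^2=\cosh(\Im z)$. Since $|x'|+|y'|$ is the scalar product of $v(\t')$ and
$v(\vp')$,
$$
2\delta'=4\,\Re\Big(\sinh^2\frac{t'}4\Big)+|v(\t')-v(\vp')|^2+\big[2-\cosh(\Im\t')-\cosh(\Im\vp')\big].
$$
At the real point $(t,\t,\vp)$, the right-hand side equals
$4\sinh^2\frac t4+4\sin^2\frac{\t-\vp}4\simeq\rho^2$. The quantities $\sinh\frac t4$ and
$v(\t)-v(\vp)$ are $O(\rho)$, and they change by $O(\eps\rho)$ when we pass to $(t',\t',\vp')$. The term in
square brackets is $O(\eps^2\rho^2)$. So the total change is $O(\eps\rho^2)$, with an absolute constant,
and $\delta'\simeq\rho^2$ if $\eps$ is small.

Both $|\sin\frac{\t'}2|$ and $|\sin\frac{\vp'}2|$ are equal to $\sin\frac\t2+O(\rho)$, and so is their
geometric mean $|x'|^{1/2}$. Thus
$$
(\delta'+|x'|)^{1/2}\simeq\rho+|x'|^{1/2}\simeq\rho+\sin\frac\t2\simeq\rho+\t.
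$$
The same argument with cosines gives the last relation.
\end{proof}

The third lemma will supply the $L^2$ bounds. We write $\|\cdot\|_{\ab}$ for the norm of
$L^2(d\mu_{\ab})$.

\begin{lem}\label{lem:L2}
For each $N\ge0$ and all complex sequences $(a_n)$,
$$
\Big\|\sum_{n\ge0}a_n\,\partial_\t^N\P_n^{\ab}\Big\|_{\ab}^2\lesssim\sum_{n\ge0}n^{2N}|a_n|^2.
$$
The series on the left converges in $L^2(d\mu_{\ab})$ whenever the right-hand side is finite.
\end{lem}

\begin{proof}
If $h\in C^1[0,\infty)$ has bounded support, then
$$
(\a+1)\int_0^\infty|h|^2\,\t^{2\a+1}\,d\t=-\Re\int_0^\infty\overline h\,h'\,\t^{2\a+2}\,d\t,
$$
and the Cauchy-Schwarz inequality gives Hardy's inequality
$\int|h|^2\t^{2\a+1}d\t\lesssim\int|h'|^2\t^{2\a+3}d\t$. Using this and its analogue at $\pi$, after
multiplication by smooth cutoff functions, we obtain
\begin{equation}\label{Hardy}
\|g\|_{\ab}\lesssim\|g\|_{\a+1,\b+1}+\|g'\|_{\a+1,\b+1},\qquad g\in C^1[0,\pi].
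\end{equation}

It suffices to prove the lemma for finite sums. We use induction on $N$, for all $\ab>-1$
simultaneously; the case $N=0$ is Parseval's identity. Let $N\ge1$ and $f=\sum a_n\P_n^{\ab}$.
By \eqref{diff} we have $f'=g\sin\t$, where $g=\sum_{n\ge1}b_n\P_{n-1}^{\a+1,\b+1}$ and
$|b_n|\lesssim n|a_n|$. Leibniz' rule, the identity $\sin^2\t\,d\mu_{\ab}=4\,d\mu_{\a+1,\b+1}$ and
\eqref{Hardy} yield
$$
\|f^{(N)}\|_{\ab}\lesssim\|g^{(N-1)}\sin\t\|_{\ab}+\sum_{0\le j\le N-2}\|g^{(j)}\|_{\ab}
\lesssim\sum_{0\le j\le N-1}\|g^{(j)}\|_{\a+1,\b+1}.
$$
By the induction hypothesis, the square of each term in the last sum is controlled by
$\sum_{n\ge1}n^{2N-2}|b_n|^2\lesssim\sum n^{2N}|a_n|^2$.
\end{proof}

\section{Kernel estimates} \label{sec:kerest}

Everything we need to know about the kernel for small $t$ is contained in the following statement.

\begin{pro}\label{prop:short}
Let $L,M,N\ge0$. Uniformly in $0<t\le1$ and $\t,\vp\in[0,\pi]$,
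\begin{align}
\H_t(\t,\vp)&\simeq\frac{t}{\rho\,V(\t,\rho)},\label{size}\\
\big|\partial_\vp^L\partial_\t^N\partial_t^MH_t(\t,\vp)\big|&\lesssim\frac1{\rho^{L+M+N}\,V(\t,\rho)}.
\label{der}
\end{align}
\end{pro}

\begin{proof}
Consider the polydisc with center $(t,\t,\vp)$ and all radii equal to $\eps\rho$. By Lemmas \ref{lem:Phi} and
\ref{lem:disc} and \eqref{ball}, $\Phi(w',x',y')$ is a holomorphic function of $(t',\t',\vp')$ in this
polydisc, and
$$
|\Phi(w',x',y')|\lesssim\frac1{\rho^2(\rho+\t)^{2\a+1}(\rho+\pi-\t)^{2\b+1}}\simeq\frac1{\rho\,V(\t,\rho)}.
$$
At the center this bound is two-sided, and Proposition \ref{prop:JP} gives \eqref{size}. Since
$|\sinh\frac{t'}2|\lesssim\rho$, we also see that $\H$ has a holomorphic extension to the polydisc which is
$O(1/V(\t,\rho))$. Cauchy's inequalities now imply \eqref{der} with $\H_t$ in place of $H_t$.
Finally, the difference \eqref{HH} and each of its derivatives are bounded for $t\le1$, whereas the
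right-hand side of \eqref{der} is bounded away from $0$.
\end{proof}

\begin{rem}
When $M=0$, one can apply Cauchy's inequalities to $\Phi$ alone and gain a factor $t/\rho$ in \eqref{der}.
For $L=0$ this is the short-time estimate of $\partial_\t^NH_t$ found in \cite[Section 3]{CNS}.
\end{rem}

A kernel $K(\t,\vp)$, defined for $\t\ne\vp$ and with values in a Banach space $\B$, is called
\emph{standard} if, with $d=|\t-\vp|$,
\begin{align}
\|K(\t,\vp)\|_\B&\lesssim\frac1{V(\t,d)},\label{gr}\\
\|K(\t,\vp)-K(\t',\vp)\|_\B&\lesssim\frac{|\t-\t'|}{d\,V(\t,d)},\qquad|\t-\t'|<d/2,\label{sm1}\\
\|K(\t,\vp)-K(\t,\vp')\|_\B&\lesssim\frac{|\vp-\vp'|}{d\,V(\t,d)},\qquad|\vp-\vp'|<d/2.\label{sm2}
\end{align}
Here and below, all angles are again real and in $[0,\pi]$. The kernels studied in \cite{NSS} are built from
$$
G_t(\t,\vp)=\partial_\t^N\partial_t^MH_t(\t,\vp).
$$
Each is either a vector-valued kernel $K=\{G_t\}_{t>0}$ or a scalar-valued kernel
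$K=\int_{(0,\infty)}G_t\,d\sigma(t)$, according to the following list.
\begin{itemize}
\item[(I)] Maximal operator: $M=N=0$, and $K$ takes values in the space $\B=\X$ of continuous functions on
$(0,\infty)$ with finite limits at $0$ and $\infty$, under the supremum norm.
\item[(II)] Riesz transforms: $M=0$, $N\ge1$ and $d\sigma=t^{N-1}dt/\Gamma(N)$.
\item[(III)] Square functions: $M+N\ge1$, and $K$ takes values in $\B=L^2(t^{2M+2N-1}dt)$.
\item[(IVa)] Laplace type multipliers: $M=1$, $N=0$ and $d\sigma=-\phi(t)\,dt$, where
$\phi\in L^\infty(0,\infty)$.
\item[(IVb)] Laplace-Stieltjes type multipliers: $M=N=0$, and $\sigma$ is a signed or complex Borel measure
on $(0,\infty)$ with $\int e^{-t\lam_0}\,d|\sigma|(t)<\infty$.
\end{itemize}
The kernel (I) does belong to $\X$ for $\t\ne\vp$. Its limit at $\infty$ exists by \eqref{long}, and its
limit at $0$ exists because $\partial_tH_t(\t,\vp)$ is bounded on $(0,1]$ by \eqref{der}.

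\begin{thm}[{\cite[Theorem 4.1]{NSS}}]\label{thm:std}
For all $\ab>-1$, each of the kernels \emph{(I)--(IVb)} is standard.
\end{thm}

\begin{proof}
Let $k=M+N$ and $d=|\t-\vp|>0$, and set
$$
\omega_d(t)=\begin{cases}e^{-t\lam_0},&k=0,\\ t^{-k}\min\big(t/d,\,(d/t)^\eta\big),&k\ge1.\end{cases}
$$
We claim that
\begin{equation}\label{major}
|G_t(\t,\vp)|+d\,|\partial_\t G_t(\t,\vp)|+d\,|\partial_\vp G_t(\t,\vp)|
\lesssim\frac{\omega_d(t)}{V(\t,d)},\qquad t>0.
\end{equation}
For $t\le1$, \eqref{der} and \eqref{rev} bound the left-hand side by a constant times
$\rho^{-k}(d/\rho)^\eta/V(\t,d)$, and this is enough since $\rho=t+d$. For $t\ge1$ we use \eqref{long},
which settles the case $k=0$ at once. If $k\ge1$, the left-hand side decays exponentially in $t$, uniformly in
$\t$ and $\vp$; this holds even when $\lam_0=0$, since the term $\P_0^2e^{-t\lam_0}$ is then annihilated by
differentiation. On the other hand, $V(\t,d)\lesssim d^\eta$ by \eqref{rev}, so the right-hand side is at least
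a constant times $t^{-k-\eta}$. This proves \eqref{major}.

Next, the norm of $\omega_d$, taken in $\B$ in the vector-valued cases and in $L^1(d|\sigma|)$ in the
scalar-valued ones, is bounded independently of $d$. For (I) this is obvious, and for (IVb) it is the hypothesis on
$\sigma$. In the other cases, the substitution $s=t/d$ reduces it to the fact that $\min(s,s^{-\eta})$ belongs
to $L^1(ds/s)$ and to $L^2(ds/s)$. Hence \eqref{major} implies \eqref{gr}.

If $|\t-\t'|<d/2$ and $\psi$ lies between $\t$ and $\t'$, then $|\psi-\vp|\simeq d$. Consequently
$\omega_{|\psi-\vp|}\simeq\omega_d$ and, by doubling, $V(\psi,|\psi-\vp|)\simeq V(\t,d)$.
For each fixed $t$, the mean value theorem and \eqref{major} therefore give
$$
|G_t(\t,\vp)-G_t(\t',\vp)|\lesssim\frac{|\t-\t'|}{d\,V(\t,d)}\,\omega_d(t).
$$
Taking the norm in $t$, we get \eqref{sm1}. The same argument in the variable $\vp$ gives \eqref{sm2}.
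\end{proof}

\section{Calder\'on-Zygmund operators} \label{sec:CZ}

A linear operator $T$ is a \emph{Calder\'on-Zygmund operator} on $([0,\pi],d\mu,|\cdot|)$, associated with
a Banach space $\B$, if it has the following two properties.
\begin{itemize}
\item[(A)] It maps $L^2(d\mu)$ boundedly into the Bochner space $L^2_\B(d\mu)$.
\item[(B)] For some standard $\B$-valued kernel $K$ and all $f\in L^\infty([0,\pi])$, one has
$$
Tf(\t)=\int_0^\pi K(\t,\vp)f(\vp)\,d\mu(\vp)\qquad\textrm{for a.a. }\t\notin\support f,
$$
as a Bochner integral.
\end{itemize}

For $f\in L^2(d\mu)$, let $\hat f(n)=\int f\P_n\,d\mu$ and
$\mathcal H_tf(\t)=\int H_t(\t,\vp)f(\vp)\,d\mu(\vp)$. The operators in question are
\begin{itemize}
\item[(I)] the maximal operator $\mathcal H_*f=\sup_{t>0}|\mathcal H_tf|$;
\item[(II)] the Riesz transforms $R_Nf=\sum_{n\ge1}\lam_n^{-N}\hat f(n)\,\partial_\t^N\P_n$, $N\ge1$;
\item[(III)] the square functions
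$g_{M,N}(f)=\|\partial_\t^N\partial_t^M\mathcal H_tf\|_{L^2(t^{2M+2N-1}dt)}$, $M+N\ge1$;
\item[(IV)] the multipliers $M_{\mathfrak m}f=\sum_{n\ge0}\mathfrak m(\lam_n)\hat f(n)\P_n$, where
$\mathfrak m(z)=\int_0^\infty ze^{-tz}\phi(t)\,dt$ with $\phi$ as in (IVa), or
$\mathfrak m(z)=\int_{(0,\infty)}e^{-tz}\,d\sigma(t)$ with $\sigma$ as in (IVb).
\end{itemize}
As usual, (I) and (III) are identified with the linear operators
$Tf=\{\partial_\t^N\partial_t^M\mathcal H_tf\}_{t>0}$, where $M=N=0$ in case (I).

\begin{thm}[{\cite[Theorem 5.1]{NSS}}]\label{thm:main}
Let $\ab>-1$. Then $R_N$ and $M_{\mathfrak m}$ are scalar-valued Calder\'on-Zygmund operators on
$([0,\pi],d\mu_{\ab},|\cdot|)$. The operators $\mathcal H_*$ and $g_{M,N}$ are vector-valued
Calder\'on-Zygmund operators on this space, associated with $\X$ and $L^2(t^{2M+2N-1}dt)$, respectively.
\end{thm}

\begin{proof}
We verify (A) and (B) with the kernels of Theorem \ref{thm:std}, and keep the notation $k=M+N$.
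For $f\in L^2(d\mu)$ put
$$
u_t(\t)=\partial_\t^N\partial_t^M\mathcal H_tf(\t)=\int_0^\pi G_t(\t,\vp)f(\vp)\,d\mu(\vp)
=\sum_{n\ge0}(-\lam_n)^Me^{-t\lam_n}\hat f(n)\,\partial_\t^N\P_n(\t).
$$

\noindent{\bf The case of $R_N$ and $M_{\mathfrak m}$.}
These operators have the form
$$
Tf=\sum_nm(n)\hat f(n)\,\partial_\t^N\P_n,\qquad m(n)=\int_{(0,\infty)}(-\lam_n)^Me^{-t\lam_n}\,d\sigma(t),
$$
where the index $n=0$ is omitted if $N\ge1$. In each of the cases (II), (IVa) and (IVb) the integrals
$\int\lam_n^ke^{-t\lam_n}\,d|\sigma|(t)$ are bounded in $n$. Since $n\le2\lam_n$, Lemma \ref{lem:L2}
shows that the series converges in $L^2(d\mu)$ and that (A) holds. Combined with dominated convergence, the
lemma also shows that
$$
T_jf:=\int_{[1/j,j]}u_t\,d\sigma(t)\longrightarrow Tf\qquad\textrm{in }L^2(d\mu)\textrm{ as }j\to\infty.
$$
If $\t\notin\support f$, then by \eqref{major} the function $G_t(\t,\vp)f(\vp)$ is integrable with respect to
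$d|\sigma|(t)\,d\mu(\vp)$. Hence $T_jf(\t)\to\int K(\t,\vp)f(\vp)\,d\mu(\vp)$, and (B) follows.

\smallskip
\noindent{\bf The case of $g_{M,N}$.}
By Lemma \ref{lem:L2},
$$
\int_0^\infty\|u_t\|_{\ab}^2\,t^{2k-1}\,dt
\lesssim\sum_{n\ge0}|\hat f(n)|^2\int_0^\infty(t\lam_n)^{2k}e^{-2t\lam_n}\,\frac{dt}t\lesssim\|f\|_{\ab}^2.
$$
This is (A), since $L^2_\B(d\mu)=L^2(t^{2k-1}dt\,d\mu)$. Now let $\t\notin\support f$. By \eqref{sm2},
$K(\t,\cdot)$ is a continuous $\B$-valued function on the compact set $\support f$, so the Bochner integral in
(B) exists. The functionals $F\mapsto\int_a^bF(t)\,dt$, $0<a<b<\infty$, are bounded on $\B$ and separate its
points. By Fubini's theorem, each of them takes the same value at the Bochner integral and at
$\{u_t(\t)\}_{t>0}$. This gives (B).

\smallskip
\noindent{\bf The case of $\mathcal H_*$.}
Property (B) is proved as in the previous case. For (A) we use the classical comparison with the
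Hardy-Littlewood maximal operator $\mathcal M$ of the doubling measure $\mu$. Let $t\le1$. The difference
\eqref{HH} is $O(t)$, so \eqref{size} implies $|H_t(\t,\vp)|\lesssim t/(\rho V(\t,\rho))$. Splitting the
integral into the parts where $2^jt\le\rho<2^{j+1}t$, we get
$$
|\mathcal H_tf(\t)|\lesssim\sum_{j\ge0}\frac{2^{-j}}{V(\t,2^jt)}\int_{|\t-\vp|<2^{j+1}t}|f(\vp)|\,d\mu(\vp)
\lesssim\mathcal Mf(\t).
$$
For $t\ge1$ the kernel is bounded, by \eqref{long}, and the same conclusion holds. Thus
$\|\mathcal H_*f\|_{\ab}\lesssim\|f\|_{\ab}$.

It remains to see that $Tf$ is $\X$-valued and strongly measurable. This is clear for finite linear
combinations of the $\P_n$. For general $f$, choose such combinations $f_j$ with
$\sum_j\|f-f_j\|_{\ab}<\infty$. Then $\mathcal H_*(f-f_j)\to0$ almost everywhere, and both
properties pass to the limit.
\end{proof}

The weighted $L^p$ and weak type $(1,1)$ inequalities of \cite[Corollary 5.2]{NSS} are consequences of
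Theorem \ref{thm:main} and general Calder\'on-Zygmund theory; we have nothing to add to that deduction.

\section{Exact behavior of the Jacobi-Poisson kernel} \label{sec:sharp}

Because Lemma \ref{lem:Phi} is two-sided, little more is needed to get sharp bounds for the kernels.
For $\ab\ge-1/2$ these bounds go back to \cite{NoSj2}.

\begin{thm}[{\cite[Theorem 6.1]{NSS}}]\label{thm:sharp}
Let $\ab>-1$. Uniformly in $\t,\vp\in[0,\pi]$ and $0<t\le1$,
$$
H_t(\t,\vp)\simeq\H_t(\t,\vp)\simeq
\frac{t\,\big(t^2+(\t-\vp)^2\big)^{-1}}
{\big(t^2+\t^2+\vp^2\big)^{\a+1/2}\big(t^2+(\pi-\t)^2+(\pi-\vp)^2\big)^{\b+1/2}}.
$$
For $t\ge1$, one has $H_t(\t,\vp)\simeq e^{-t|\a+\b+1|/2}$ and $\H_t(\t,\vp)\simeq e^{-t(\a+\b+1)/2}$,
again uniformly.
\end{thm}

\begin{proof}
The short-time estimate of $\H_t$ follows from \eqref{size} and \eqref{ball}, since
$\rho+\t\simeq t+\t+\vp$ and $\rho+\pi-\t\simeq t+(\pi-\t)+(\pi-\vp)$. For $t\ge1$, the numbers
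$\delta=w-x-y$, $\delta+x$ and $\delta+y$ are all comparable to $e^{t/2}$. So the long-time estimate of $\H_t$
follows from Proposition \ref{prop:JP} and Lemma \ref{lem:Phi}.

By \eqref{long}, there is a $t_0\ge1$ such that $H_t\simeq e^{-t\lam_0}$ for $t\ge t_0$. It is thus enough to
prove that $H_t\simeq\H_t$ for $0<t\le t_0$. The two kernels are equal unless
$\kappa:=-(\a+\b+1)$ lies in $(0,1)$, which we now assume. Let $r=e^{-t}$. From \eqref{HH}, and by keeping
only the term $m=n=0$ in \eqref{F4} as was done in \cite{NSS}, we obtain
$$
\H_t-H_t=\P_0^2\,e^{\kappa t/2}(1-r^\kappa),\qquad \H_t\ge\P_0^2\,e^{\kappa t/2}(1-r)(1+r)^{\kappa-1}.
$$
Since $(1+r)^{1-\kappa}\le1+(1-\kappa)r$, it follows that
$$
0\le1-\frac{H_t}{\H_t}\le q(t):=\frac{(1-r^\kappa)\big(1+(1-\kappa)r\big)}{1-r}.
$$
The inequality $q(t)<1$ is equivalent to $(1-\kappa)(1-e^{-\kappa t})<e^{(1-\kappa)t}-1$. This holds for all
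$t>0$, because $(1-\kappa)t$ lies strictly between the two sides. Moreover, $q$ is continuous and
$q(0^+)=\kappa(2-\kappa)<1$. Hence $\sup_{0<t\le t_0}q(t)<1$, as required.
\end{proof}

\end{document}
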